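\documentclass[preprint,pre,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Polynomial energy gap for the planted $p$-spin model with antiferromagnetic fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that quantum annealing with antiferromagnetic transverse interactions finds the ground state of a diluted and frustrated $p$-spin model in polynomial time. The model is noisy planted $p$-XORSAT with $N$ spins, $M$ interactions and bias $\rho$ toward a hidden configuration. We add weak local fields, and one extra spin if $p$ is odd. For every $p\ge3$ we give a fixed annealing path whose gap is at least an inverse polynomial in $N$, with high probability, once $\rho^2M\ge C_pN^{\lceil p/2\rceil}\log N$. For even $p$ this is the conjectured threshold for all polynomial-time algorithms, up to the logarithm. On the same instances, annealing with a transverse field alone has an exponentially small gap. The exponential enlargement of the gap that Seki and Nishimori found for the uniform ferromagnet, by the static approximation and numerics, thus holds rigorously under strong disorder.
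\end{abstract}

\maketitle

\section{Introduction}

Random optimization problems with a planted solution are a standard test of algorithms, because the number of constraints controls their difficulty. A basic example is noisy planted $p$-XORSAT. One is given $M$ noisy products of $p$ spins of a hidden configuration, and the task is to recover that configuration. In physical terms, one seeks the ground state of a diluted $p$-spin model with $\pm J$ couplings.

Quantum annealing (QA)~\cite{KN,Farhi} approaches such a problem by slowly deforming a driver Hamiltonian into the target Hamiltonian. It is efficient if the energy gap above the ground state closes at most polynomially in the number of spins $N$. With a transverse field as the driver, first-order transitions make the gap exponentially small both for random XORSAT~\cite{JorgXOR} and for the uniform $p$-spin ferromagnet with $p\ge3$~\cite{Jorg,BS}.

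Seki and Nishimori~\cite{SN} added an antiferromagnetic transverse interaction to the driver. For the uniform ferromagnet with odd $5\le p\le21$, the static approximation gave paths free of first-order transitions, and diagonalization up to $N=160$ indicated a polynomial gap. Later studies treated other drivers and values of $p$~\cite{Seoane,NT,Albash}, and Durkin~\cite{Durkin} found a polynomial gap for $p=3$ from an effective one-dimensional potential. These gap calculations rest on permutation symmetry, which reduces the dimension to $N+1$. For random systems there are phase diagrams of the Hopfield model~\cite{SNH}, and a proof that jumps of the transverse magnetization can be removed in finite-dimensional spin glasses~\cite{SSH}. Neither bounds the gap from below. Whether the method helps beyond the uniform model was the closing question of Ref.~\cite{SN}.

The planted model has a well-defined benchmark for this question. Let $\rho$ be the bias of the couplings toward the hidden configuration. Spectral algorithms based on Kikuchi matrices succeed in polynomial time for $\rho^2M\gtrsim N^{p/2}$~\cite{WEM,Hastings,SH}. Polynomially below this scale no efficient classical or quantum algorithm is known, and low-degree lower bounds suggest that none exists~\cite{SOKB,SH}. General-purpose dynamics has been harder to bring to this threshold. In the dense version of the problem, the spiked tensor model, local Markov chains from a random start were known to succeed only for $\rho^2M\gtrsim N^{p-1}$, until Das and Schramm~\cite{DS} reached the threshold by averaging over the trajectory and restarting. The one-step quantum approximate optimization algorithm matches one step of power iteration~\cite{ZBM}.

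We show in this paper that, for even $p$, a single adiabatic sweep with antiferromagnetic fluctuations reaches the threshold up to a logarithm. It uses no feedback and no classical postprocessing. For odd $p$ it needs a further factor $N^{1/2}$ in $M$. The mechanism is that the antiferromagnetic term fixes the number $n$ of spins opposed to the transverse field. At fixed $n$ the target Hamiltonian acts as a Kikuchi matrix of level $n$, and the sweep climbs these levels one at a time.

Several ingredients come from earlier work. The identification of Kikuchi matrices with Hamiltonians at fixed particle number is from Refs.~\cite{WEM,Hastings,SOKB}. Our bound on the disorder adapts Kothari's method for Kikuchi Laplacians~\cite{Kothari}, which applies the matrix Bernstein inequality to bands of eigenspaces. Passage through a ladder of Dicke states, and the supersymmetric factorization used in Sec.~\ref{sec:leg3}, appear for symmetric systems in Refs.~\cite{UFVB} and~\cite{UF}, respectively. What is new is an annealing path for the disordered model and a bound on the gap along all of it.

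Section~\ref{sec:model} defines the model and the path and states the results. Section~\ref{sec:analysis} analyzes the target Hamiltonian. We bound the gap along the path in Sec.~\ref{sec:gap}, treat conventional QA in Sec.~\ref{sec:TF}, and conclude in Sec.~\ref{sec:conclusion}.

\section{Antiferromagnetic fluctuations with weak local fields}\label{sec:model}

Fix $p\ge3$ and put $q=\lceil p/2\rceil\ge2$. Throughout, $N$ is even and sufficiently large, and $c,C$ denote positive constants that depend only on $p$.

Let $\xi\in\{\pm1\}^N$ be the hidden configuration. For each $p$-element set $S\subset\{1,\dots,N\}$ let $J_S=y_S\prod_{i\in S}\xi_i$. The $y_S$ are independent, equal to $0$ with probability $1-\alpha$ and to $\pm1$ with probability $\alpha(1\pm\rho)/2$. The parameters $\alpha,\rho\in(0,1]$ may depend on $N$, and $M=\alpha\binom Np$ is the mean number of interactions. The target Hamiltonian is
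\begin{equation}
H_0=-\frac{N}{\rho M}\,\zeta\sum_SJ_S\,\sigma^z_S,\qquad \sigma_S^z=\prod_{i\in S}\sigma_i^z .
\end{equation}
For even $p$ we set $\zeta=1$. For odd $p$ we add one spin and set $\zeta=\sigma^z_{N+1}$. The extra spin does not change the problem, since $\zeta\sigma_S^z=\prod_{i\in S}(\zeta\sigma_i^z)$. We write $N'$ for the total number of spins. In both cases every term of $H_0$ acts on $2q$ spins. The choice $\alpha=\rho=1$, $\xi_i=1$ is the uniform ferromagnet, with coinciding indices omitted.

Let $n_i=(1-\sigma_i^x)/2$ and $n=\sum_{i\le N'}n_i$. We use the two drivers of Ref.~\cite{SN} and a term of weak local fields,
\begin{gather}
V_{\rm TF}=-\sum_{i\le N'}\sigma_i^x,\qquad V_{\rm AFF}=\frac1N\Bigl(\sum_{i\le N'}\sigma_i^x\Bigr)^2,\\
V_{\rm W}=\gamma G+hR,\qquad G=\sum_{i\le N'}i\,n_i,\qquad R=\sum_{i\le N}u_i\sigma_i^z .
\end{gather}
Here the $u_i$ are independent and uniform on $[-1,1]$, and they are drawn independently of the instance. The total Hamiltonian is
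\begin{equation}\label{eq:H}
H(s,\lambda,\theta)=s\bigl\{\lambda(H_0+\theta V_{\rm W})+(1-\lambda)V_{\rm AFF}\bigr\}+(1-s)V_{\rm TF}.
\end{equation}
At $\theta=0$ it has the form introduced in Ref.~\cite{SN}, and it conserves the parity $\Pi=\prod_i\sigma_i^x=(-1)^n$. We choose
\begin{equation}\label{eq:par}
\gamma=N^{-2q-1},\qquad h=N^{-3q-4},\qquad \lambda_0=N^{-4q-8}.
\end{equation}
Let $s_*(\lambda)=[1+2(1-\lambda)(N'-N)/N]^{-1}$, which equals $1$ for even $p$. The path has three legs.
\begin{enumerate}
\item[I.] With $\lambda=\lambda_0$ and $\theta=1$, raise $s$ from $0$ to $s_*(\lambda_0)$.
\item[II.] Lower $\theta$ from $1$ to $0$.
\item[III.] With $s=s_*(\lambda)$, raise $\lambda$ from $\lambda_0$ to $1$.
\end{enumerate}
It starts at $V_{\rm TF}$, ends at $H_0$, and depends only on $N$ and $p$.

\begin{theorem}\label{th:main}
For every $p\ge3$ there is a constant $C_p$ such that, if
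\begin{equation}\label{eq:cond}
\rho^2M\ge C_pN^{\lceil p/2\rceil}\log N,
\end{equation}
then the following hold with probability $1-O(1/\log N)$.

(a) On legs I and II, the gap in the full Hilbert space is at least $N^{-8q-13}$. The ground state at the end of leg II has parity $(-1)^{N/2}$.

(b) On leg III, the gap in this conserved parity sector is at least $c\lambda$.

(c) The final ground state is an equal superposition of the configuration $\xi$ (with $\zeta=1$) and its global reversal. These are the only minima of $H_0$.

Consequently QA, run for a time $N^{O(p)}$ and followed by one measurement, returns $\xi$ with probability $1-o(1)$, up to a global sign if $p$ is even.
\end{theorem}

\begin{theorem}\label{th:TF}
Assume Eq.~(\ref{eq:cond}) and fix $\theta\in[0,1]$. With probability $1-O(1/N)$, the gap of conventional QA, $H(s,1,\theta)$, is at most $e^{-cN}$ for some $s$. When parity is conserved, this holds within the sector of the initial state. For odd $p$ it holds with or without the extra spin.
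\end{theorem}

For example, Theorem~\ref{th:main} covers 4-XORSAT with $O(N^2\log N)$ clauses of which 49\% are corrupted. It also covers the spiked tensor model, where one observes $\beta\prod_{i\in S}\xi_i$ plus standard Gaussian noise for every $S$. Keeping only the signs gives $\alpha=1$ and $\rho\asymp\min(\beta,1)$. For even $p$ the condition becomes $\beta\ge CN^{-p/4}\sqrt{\log N}$.

\section{Analysis of the target Hamiltonian}\label{sec:analysis}

Conjugation by $\prod_{i:\,\xi_i=-1}\sigma_i^x$ leaves $V_{\rm TF}$, $V_{\rm AFF}$, $G$ and the distribution of $R$ unchanged. We may therefore take $\xi_i=1$ for all $i$. Then
\begin{equation}
H_0=-NF+W,\qquad F=\zeta f,\qquad f=\binom Np^{-1}\sum_S\sigma_S^z,
\end{equation}
where $W=-(N/\rho M)\sum_S(y_S-\alpha\rho)\,\zeta\sigma_S^z$ has mean zero.

Let $P_n$ be the projector onto the sector with a given value of $n$. Write the total spin of the first $N$ spins as $N/2-L$. The operator $L$ commutes with $n$ and $F$, but not with $W$.

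\subsection{Uniform part}

Label the $x$ basis of the first $N$ spins by the set $T$ of sites with $n_i=1$. In this basis $f$ is the transition matrix of the random walk $T\to T\triangle S$. Let $w(k,k')$ be the probability that one step changes $|T|$ from $k$ to $k'$.

Since $f$ is a function of $\sum_{i\le N}\sigma_i^z$, it acts in the same way on all spin multiplets with a given $L$. Let $f^{(L)}_{kk'}$ be its matrix element between the members of such a multiplet with $|T|=k$ and $|T|=k'$. For $L=0$ these members are the Dicke states $|k\rangle$, and $f^{(0)}_{kk'}=\sqrt{w(k,k')w(k',k)}$.

\begin{lemma}\label{lem:f}
We have $|f^{(L)}_{kk'}|\le[1-L/(4N)]\,f^{(0)}_{kk'}$. If $k'\le k$ and $1\le k\le N/2$, the factor can be replaced by $1-L/(4k)$.
\end{lemma}

\begin{proof}
Use the multiplet made of $L$ singlets, on the pairs $(1,2),\dots,(2L-1,2L)$, and of the symmetric states of the other spins. Its members are the restrictions to $|T|=k$ of
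\[
\chi(T)=\prod_{l\le L}\bigl(1[2l-1\in T]-1[2l\in T]\bigr).
\]
Take a $k$-set $T$ with $\chi(T)=1$, and let $\mu_{kk'}$ be the mean of $\chi(T\triangle S)$ conditioned on $|T\triangle S|=k'$. In this unnormalized basis $f$ has entries $w(k,k')\mu_{kk'}$. Since $f$ is symmetric,
\[
|f^{(L)}_{kk'}|^2=|f^{(0)}_{kk'}|^2\mu_{kk'}\mu_{k'k}.
\]

Under the conditioning, $S$ consists of a fixed number $j$ of random elements of $T$ and $p-j$ random elements of its complement. Moreover $\chi(T\triangle S)=0$ if $S$ contains exactly one member of some pair. Suppose that $j\ge1$ and $k\le N/2$, or that $j=p$. The first element drawn from $T$ belongs to a pair with probability $L/k$, and its partner is drawn with probability at most $1/2$. Hence $|\mu_{kk'}|\le1-L/(2k)$. In all remaining cases the same argument applies to the complement of $T$ and gives $|\mu_{kk'}|\le1-L/[2(N-k)]$. Both claims follow from $|\mu_{k'k}|\le1$ and $\sqrt{1-x}\le1-x/2$.
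\end{proof}

Let $q\le n\le N/2$. For even $p$, the operator $P_nFP_n$ acts as $f^{(L)}_{nn}$. For odd $p$, it flips the extra spin and connects $|T|=n$ with $|T|=n-1$, so its eigenvalues are $\pm f^{(L)}_{n,n-1}$ or zero. The top eigenvector is, respectively,
\begin{equation}
\phi_n=|n\rangle\qquad\text{or}\qquad\phi_n=\bigl(|n\rangle|{+x}\rangle+|n-1\rangle|{-x}\rangle\bigr)/\sqrt2 .
\end{equation}
Denote its eigenvalue by $\kappa_n/N$. Counting the sets $S$ gives $w(n,n)\asymp(n/N)^q$ for even $p$. For odd $p$ it gives $w(n,n-1)\asymp(n/N)^q$ and $w(n-1,n)\asymp(n/N)^{q-1}$. In both cases $\kappa_n\asymp N(n/N)^{p/2}$. Lemma~\ref{lem:f} now yields, in sector $n$,
\begin{equation}\label{eq:clean}
-NP_nFP_n+\kappa_n\ge\Delta_n(L+1)\bigl(1-|\phi_n\rangle\langle\phi_n|\bigr),
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_n=\frac{\kappa_n}{8n}\asymp N^{1-p/2}n^{p/2-1},\qquad \Delta_n\ge cN^{1-q}.
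\end{equation}

\subsection{Random part}

Put $\delta^2=N^q\log N/(\rho^2M)$. By taking $C_p$ large we can make $\delta$ smaller than any given constant, and we do so below without further comment. The norm of $W$ need not be smaller than the relevant gaps. We bound it instead relative to $L+1$, following the method of Ref.~\cite{Kothari}.

\begin{lemma}\label{lem:W}
With probability $1-O(1/N)$,
\begin{equation}\label{eq:W}
\pm W\le C\delta(L+1),\qquad \pm P_nWP_n\le C\delta\Delta_n(L+1)\quad(q\le n\le N/2).
\end{equation}
In addition, $\E\|P_qW\phi_q\|^2\le C\delta^2\Delta_q^2/\log N$.
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality~\cite{Tropp}. If $Y_S$ are independent centered Hermitian matrices of dimension $d$, with $\|Y_S\|\le b$ and $\|\sum_S\E Y_S^2\|\le v$, then
\[
\Pr\Bigl(\bigl\|\textstyle\sum_SY_S\bigr\|\ge t\Bigr)\le2d\exp\Bigl(-\dfrac{t^2}{2v+2bt/3}\Bigr).
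\]
Let $\Lambda$ be the projector onto $L\le\ell$, or its product with $P_n$. Its rank is at most $2(N+1)\binom N\ell\le N^{\ell+2}$. For $\Lambda W\Lambda$ we can take
\[
b=\frac{2N}{\rho M},\qquad v=\frac{N^2\pi}{\rho^2M},
\]
with $\pi=1$ in the first case and $\pi=C(n/N)^{p-q}$ in the second. To see the latter, write $O_S=\zeta\sigma_S^z$ and note that $(\Lambda O_S\Lambda)^2\le\Lambda O_SP_nO_S\Lambda$. The average of $P_nO_SP_nO_SP_n$ over $S$ is diagonal in the $x$ basis, and its entries are the probabilities $w$ estimated above.

A union bound over $\ell$ and $n$ shows that, with probability $1-O(1/N)$, all these projectors satisfy
\[
\|\Lambda W\Lambda\|\le C(\ell+1)\bigl(\sqrt{v\log N}+b\log N\bigr).
\]
Here $b\log N\le2\delta N^{1-q}$. In the first case $\sqrt{v\log N}=\delta N^{1-q/2}\le\delta$. In the second,
\[
\sqrt{v\log N}\le C\delta N^{1-p/2}n^{(p-q)/2}\le C\delta\Delta_nn^{1-q/2}\le C\delta\Delta_n .
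\]
Both estimates use $q\ge2$. Thus $\|\Lambda W\Lambda\|\le t(\ell+1)$, with $t=C\delta$ or $t=C\delta\Delta_n$, respectively.

Each $\sigma_i^z$ is a component of a vector operator and changes $L$ by at most one. Hence $W$ changes $L$ by at most $p$. Decompose a state $\psi$, lying in sector $n$ in the second case, into components $\psi_L$. Then
\[
|\langle\psi|W|\psi\rangle|\le t\sum_{|L-L'|\le p}(\max\{L,L'\}+1)\|\psi_L\|\|\psi_{L'}\|\le Ct\,\langle\psi|(L+1)|\psi\rangle ,
\]
which is Eq.~(\ref{eq:W}). Finally, independence gives $\E\|P_qW\phi_q\|^2\le v$, with $v$ taken at $n=q$.
\end{proof}

From now on we work on the event~(\ref{eq:W}). On it $\|W\|\le C\delta N$, and so $\|H_0+\theta V_{\rm W}\|\le3N$.

\subsection{Two perturbation bounds}

We write $\gap(A)$ for the difference between the two lowest eigenvalues of $A$, counted with multiplicity. It is $+\infty$ in dimension one.

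\begin{lemma}\label{lem:pert}
(a) Let $A\phi=E\phi$, where $\phi$ is a unit vector with $L=0$. Suppose that $A-E\ge g(L+1)(1-|\phi\rangle\langle\phi|)$ and $\pm V\le xg(L+1)$, with $x\le1/4$. Then $\gap(A+V)\ge g/2$. The ground state $v$, with a suitable phase, satisfies
\[
\|v-\phi\|^2\le\min\{4x,\ 8\|V\phi\|^2/g^2\}.
\]

(b) Let $A$ have lowest eigenvalue $E$ and commute with a projector $P$. Suppose that $A\ge E+g$ on the kernel of $P$ and that $\|V\|\le g/4$. Let $B$ be $P(A+V)P$ acting on the range of $P$. Then
\[
\gap(A+V)\ge\min\{\gap(B)-4\|V\|^2/g,\ g/4\}.
\]
\end{lemma}

\begin{proof}
(a) We have
\[
A+V-E\ge(1-x)g\,(1-|\phi\rangle\langle\phi|)-xg\,|\phi\rangle\langle\phi| ,
\]
while $\phi$ has energy at most $E+xg$. The second eigenvalue is therefore at least $E+(1-x)g$, which gives the gap. Evaluating the inequality in $v$ gives $1-|\langle v|\phi\rangle|^2\le2x$. The identity $(A+V-E)\phi=V\phi$ bounds the same quantity by $4\|V\phi\|^2/g^2$. Finally, $\|v-\phi\|^2\le2(1-|\langle v|\phi\rangle|^2)$.

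(b) The off-diagonal blocks of $V$ are bounded below by $-(4\|V\|^2/g)P-(g/4)(1-P)$. Hence $A+V$ dominates the direct sum of $B-4\|V\|^2/g$ and $E+g/2$. Its lowest eigenvalue is at most that of $B$, which is at most $E+g/4$. The min-max principle completes the proof.
\end{proof}

\section{Energy gap}\label{sec:gap}

Completing the square in Eq.~(\ref{eq:H}) gives, up to a constant,
\begin{equation}\label{eq:square}
H=s(1-\lambda)D_\nu+s\lambda(H_0+\theta V_{\rm W}),
\end{equation}
where
\begin{equation}
D_\nu=\frac4N(n-\nu)^2,\qquad\nu=\frac{N'}2-\frac{N(1-s)}{4s(1-\lambda)} .
\end{equation}
On leg I, $\nu$ increases from $-\infty$ to $N/2$. On legs II and III it stays at $N/2$.

\subsection{Ground states at fixed $n$}

Let $A_n=P_n(H_0+\gamma G)P_n$, acting in sector $n$, and let $v_n$ be its real ground state. These objects do not depend on the $u_i$.

For $n<q$ we have $P_nH_0P_n=0$, because every term of $H_0$ flips $2q$ spins in the $x$ basis. Then $v_n$ is the basis state $T=\{1,\dots,n\}$, and $\gap(A_n)\ge\gamma$.

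For $q\le n\le N/2$ we apply Lemma~\ref{lem:pert}(a) to Eqs.~(\ref{eq:clean}) and (\ref{eq:W}). It shows that $P_nH_0P_n$ has gap at least $\Delta_n/2$ and a ground state $v_n^\circ$ within $1/10$ of $\phi_n$. Since $\|\gamma G\|\le N^{1-2q}$, Eq.~(\ref{eq:Delta}) and standard perturbation theory give, for $0\le\theta\le1$,
\begin{equation}\label{eq:sector}
\gap\bigl(P_n(H_0+\theta\gamma G)P_n\bigr)\ge\Delta_n/4\ge\gamma,\qquad\|v_n-v_n^\circ\|\le CN^{-q}.
\end{equation}

Since $H_0$ conserves parity, only $R$ couples adjacent sectors. This lets us make the coupling much weaker than the gaps within the sectors. We must check that it does not vanish.

\begin{lemma}\label{lem:r}
With probability $1-O(1/\log N)$, we have $|\langle v_{n+1}|R|v_n\rangle|\ge N^{-q}$ for all $0\le n<N/2$.
\end{lemma}

\begin{proof}
The matrix element equals $\sum_iu_ic_i$, where $c_i=\langle v_{n+1}|\sigma_i^z|v_n\rangle$. Given the couplings, its modulus is below $N^{-q}$ with probability at most $N^{-q}/\max_i|c_i|$. We bound the maximum in three cases.

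If $n\le q-2$, then $|c_{n+1}|=1$.

If $n\ge q$, consider $P_{n+1}\sum_{i\le N}\sigma_i^zP_n$. By the usual formula for spin ladder operators, its norm is at most $\sqrt{(n+1)N}$, and its matrix element between $\phi_n$ and $\phi_{n+1}$ is at least half of this value. Both $v_n$ and $v_{n+1}$ are within $1/8$ of these vectors. Hence $\sum_ic_i\ge\sqrt{(n+1)N}/4$, and $\max_i|c_i|\ge N^{-1/2}/4$.

If $n=q-1$, then $c_q$ is, up to sign, the amplitude of $v_q$ on $T_0=\{1,\dots,q\}$. Let $\mathcal E$ denote the event~(\ref{eq:W}). Lemmas~\ref{lem:W} and \ref{lem:pert}(a) give
\[
\E\bigl[1_{\mathcal E}\|v_q^\circ-\phi_q\|^2\bigr]\le C/\log N .
\]
The law of the couplings, the event $\mathcal E$ and the vector $\phi_q$ are invariant under permutations of the first $N$ spins. All $q$-subsets of these spins therefore contribute equally, and
\[
\E\bigl[1_{\mathcal E}|v_q^\circ(T_0)-\phi_q(T_0)|^2\bigr]\le\frac{C}{\binom Nq\log N}.
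\]
On the other hand, $\phi_q(T_0)^2\ge\frac12\binom Nq^{-1}$. By Markov's inequality and Eq.~(\ref{eq:sector}), $|c_q|\ge cN^{-q/2}$ except with probability $O(1/\log N)$.

Summed over $n$, the conditional failure probabilities are $O(N^{3/2-q}+N^{-q/2})=O(N^{-1/2})$.
\end{proof}

\subsection{Legs I and II}

First let $\nu\le0$. The driver part of $H$ has its ground state at $n=0$. Its gap $4s(1-\lambda_0)(1-2\nu)/N$ is affine in $s$, equals $2$ at $s=0$, and is at least $1/N$ at $\nu=0$. The remaining part has norm at most $3\lambda_0N$. The gap of $H$ is thus at least $1/(2N)$.

For $\nu\ge0$ we have $s(1-\lambda_0)\ge1/4$. It suffices to study $D_\nu+\varepsilon(H_0+\theta V_{\rm W})$, where $\varepsilon=\lambda_0/(1-\lambda_0)$.

On leg I, let $n\le\nu\le n+1$ with $0\le n<N/2$. Restrict the operator to sectors $n$ and $n+1$, and apply Lemma~\ref{lem:pert}(b) with
\[
A=D_\nu+\varepsilon(A_n\oplus A_{n+1}),\qquad V=\varepsilon hR,\qquad g=\varepsilon\gamma ,
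\]
and with $P$ the projector onto the span of $v_n$ and $v_{n+1}$. Then $B$ is a $2\times2$ matrix, and by Lemma~\ref{lem:r} its off-diagonal element has modulus at least $\varepsilon hN^{-q}$. The gap of the two-sector operator is therefore at least
\begin{equation}
2\varepsilon hN^{-q}-4\varepsilon h^2N^2/\gamma\ge\varepsilon N^{-4q-4}.
\end{equation}
To include the other sectors, apply Lemma~\ref{lem:pert}(b) again, with $A=D_\nu$, $P=P_n+P_{n+1}$, $g=4/N$ and $\|V\|\le3\varepsilon N$. The loss is at most $9\varepsilon^2N^3=O(\varepsilon N^{-4q-5})$. The gap of $H$ is thus at least $\varepsilon N^{-4q-4}/8\ge N^{-8q-13}$.

On leg II we use Lemma~\ref{lem:pert}(b) with $A=D_{N/2}$, $P=P_{N/2}$ and $g=4/N$. Since $PRP=0$, Eq.~(\ref{eq:sector}) gives $\gap(B)\ge\varepsilon\gamma$. This again dominates the loss $9\varepsilon^2N^3$.

At $\theta=0$ the unique ground state has a definite parity. States of parity opposite to $(-1)^{N/2}$ have $D_{N/2}\ge4/N\gg\varepsilon\|H_0\|$, so its parity is $(-1)^{N/2}$. This proves Theorem~\ref{th:main}(a).

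\subsection{Leg III}\label{sec:leg3}

On this leg, up to a constant,
\begin{equation}
H=s_*(\lambda)(K+\lambda W),\qquad K=(1-\lambda)D_{N/2}-\lambda NF ,
\end{equation}
and $s_*\ge1/2$. We first treat $K$ in the symmetric subspace. To absorb $\lambda W$ we need a gap of order $\lambda$, uniformly down to $\lambda=0$.

\begin{lemma}\label{lem:sym}
For $0<\lambda\le1$, the gap of $K$ in the subspace with $L=0$ and parity $(-1)^{N/2}$ is at least $c\lambda$.
\end{lemma}

\begin{proof}
We fix a small constant $\eta$, and then a constant $\Gamma$ that is a large multiple of $\eta^{-4}$. In Case 1 the constants $C$ do not depend on $\eta$.

\emph{Case 1: $\lambda N^2\ge\Gamma$.} We work in the subspace $L=0$ with both parities. Let $d$ be the number of down spins among the first $N$ in the $z$ basis, and put
\[
m=1-\frac{2d}N,\qquad X=\frac1{\sqrt N}\sum_{i\le N}\sigma_i^x,\qquad Y=\frac1{\sqrt N}\sum_{i\le N}\sigma_i^y .
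\]
Then $[X,Y]=2im$ and $X^2+Y^2=2+4d(1-d/N)$. Define $U=N(1-F)\ge0$ and
\begin{align*}
K'&=(1-\lambda)X^2+\lambda(U+p),\\
Q&=(1-\lambda)X^2+\tfrac12\lambda p\,(X^2+Y^2)=\omega_xX^2+\omega_yY^2 .
\end{align*}
The frequency $\omega=\sqrt{\omega_x\omega_y}$ satisfies $\sqrt\lambda\le\omega\le p\sqrt\lambda/2$. Our choice of $\Gamma$ ensures that
\begin{equation}\label{eq:scales}
1/(\eta N)\le\eta\omega,\qquad \lambda\eta N/2\ge10\,\omega .
\end{equation}
For even $p$, $D_{N/2}=X^2$. For odd $p$, $D_{N/2}=(X-2n_{N+1}/\sqrt N)^2$. In both cases
\begin{equation}\label{eq:KK}
\pm\bigl[K+\lambda(N+p)-K'\bigr]\le\eta K'+C/(\eta N).
\end{equation}

Call the set $d\le\eta N$, with $\zeta=1$, the north cap, and call its image under $\Pi$ the south cap. The quantity $(1-f)/2$ is the probability that a random $S$ contains an odd number of the $d$ down spins. The first two moments of this number give $2pd(1-pd/N)\le U\le2pd$ on the north cap. Hence, for states supported on a cap,
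\begin{equation}\label{eq:cap}
|\langle K'-Q\rangle|\le C\eta\langle Q\rangle .
\end{equation}
Also $f=m^p+O(1/N)$. Outside the caps of half the size we therefore have $K'\ge\lambda\eta N/2\ge10\omega$. The same bound holds for $Q$ when $\eta N/2\le d\le N-\eta N/2$.

Next let $Z=\sqrt{\omega_x}X+i\sqrt{\omega_y}Y$. It changes $d$ by $\pm1$ and satisfies
\[
Z^\dagger Z=Q-2\omega m,\qquad ZZ^\dagger=Q+2\omega m .
\]
We draw two consequences.

(i) The operator $Z$ maps the $N/2+1$ states with even $d$ into the span of the $N/2$ states with odd $d$. It therefore has a null vector $\psi_0$, and $\langle Q\rangle\le2\omega$ in this state.

(ii) Let $\varphi$ be supported on $d\le\eta N-1$. Then $\psi=Z^\dagger\varphi$ is supported on the north cap, and $\|\psi\|^2\ge4\omega(1-2\eta)\|\varphi\|^2$. Such vectors $\psi$ form a subspace of codimension one in the cap. From $\|\psi\|^2=\langle\varphi|Z\psi\rangle$ we obtain $\|Z\psi\|^2\ge4\omega(1-2\eta)\|\psi\|^2$. Thus $\langle Q\rangle\ge6\omega(1-2\eta)$ on this subspace.

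We combine the regions by IMS localization~\cite{CFKS}. Choose diagonal cutoffs with $\chi_+^2+\chi_-^2+\chi_0^2=1$, each with Lipschitz constant $C/(\eta N)$ in $d$. Here $\chi_\pm$ are supported on the two caps and equal one on the caps of half the size. When we localize $Q$, we omit the condition on $\zeta$. For $O=K'$ or $O=Q$, the difference $\sum_a\chi_aO\chi_a-O$ has entries
\[
-\tfrac12O_{dd'}\sum_a[\chi_a(d)-\chi_a(d')]^2 .
\]
The only off-diagonal entries of $O$ have $|d-d'|=2$, and they are at most $C\eta N$ where the cutoffs vary. The difference thus has norm at most $C/(\eta N)\le C\eta\omega$.

Localizing $\psi_0$ gives a state on one cap with $\langle Q\rangle\le(2+C\eta)\omega$. Its mirror image lies on the other cap, and $K'$ does not couple the two. By Eqs.~(\ref{eq:scales})--(\ref{eq:cap}), their sum and difference show that $K+\lambda(N+p)$ has an eigenvalue at most $(2+C\eta)\omega$ in each parity sector.

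Localizing an arbitrary state and using (ii) on both caps gives $K+\lambda(N+p)\ge(6-C\eta)\omega$ on a subspace of codimension at most two. So there is no third eigenvalue below $(6-C\eta)\omega$. For small $\eta$ the gap in each sector is at least $3\omega\ge3\lambda$.

\emph{Case 2: $\lambda N^2<\Gamma$.} In the $x$ basis,
\[
K=\frac{4(1-\lambda)}N\,(j^2-tF),\qquad j=n-\frac N2\in2\mathbb Z,\qquad t=\frac{\lambda N^2}{4(1-\lambda)}\le\Gamma .
\]
It suffices to show that $\gap(j^2-tF)\ge ct$.

For $t$ below a small constant $t_0$, use Lemma~\ref{lem:pert}(b) with $A=j^2$, $g=4$ and $P$ the projector onto $j=0$. For even $p$ the range of $P$ is one dimensional. For odd $p$ it is two dimensional, and $\gap(B)=2t\kappa_{N/2}/N\ge ct$. The loss is at most $t^2$, so the claim follows.

For $t_0\le t\le\Gamma$, suppose that the gap tends to zero along a sequence with $N\to\infty$ and $t\to t_\infty>0$. Label the basis states by $|T|-N/2$, which ranges over even integers for even $p$ and over all integers for odd $p$. The matrix $F$ is banded and converges entrywise to the matrix $F_\infty$ of $p$ steps of the simple random walk.

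The two lowest eigenvectors have bounded $\langle j^2\rangle$. Along a subsequence they therefore converge in $\ell^2$ to orthonormal eigenvectors of $j^2-t_\infty F_\infty$ with a common eigenvalue. Trial vectors of finite support show that this eigenvalue is the bottom of the spectrum. But the limiting operator is irreducible and has nonpositive off-diagonal entries, so its ground state is unique by the Perron--Frobenius theorem. This is a contradiction.
\end{proof}

Let $\phi$ and $E$ be the ground state and energy of $K$ in the subspace of Lemma~\ref{lem:sym}. The trial state $\phi_{N/2}$ shows that $E\le-\lambda\kappa_{N/2}\le-c\lambda N$.

Now take a state $\psi$ of the same parity in a multiplet with $L\ge1$. Let $\tilde\psi$ be the state with $L=0$ whose components in the $x$ basis of the multiplet are the moduli of those of $\psi$. With $x=L/(4N)$, Lemma~\ref{lem:f} and $D_{N/2}\ge0$ give
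\[
\langle\psi|K|\psi\rangle\ge\langle\tilde\psi|(1-\lambda)D_{N/2}-(1-x)\lambda NF|\tilde\psi\rangle\ge(1-x)E\ge E+c\lambda L .
\]
Together with Lemma~\ref{lem:sym}, this yields, on the whole parity sector,
\begin{equation}
K-E\ge c\lambda(L+1)\bigl(1-|\phi\rangle\langle\phi|\bigr).
\end{equation}
Since $\pm\lambda W\le C\delta\lambda(L+1)$, Lemma~\ref{lem:pert}(a) proves Theorem~\ref{th:main}(b).

At $\lambda=1$, $\phi$ is an equal superposition of the all-up and all-down configurations. It is an eigenvector of $H_0$, and it overlaps the unique ground state of the sector, so it is that ground state. Every pair of mutually reversed configurations contributes one state to the sector. Hence no other configuration minimizes $H_0$, which proves Theorem~\ref{th:main}(c).

\subsection{Running time}

We use the adiabatic theorem of Ref.~\cite{JRS}. Suppose that a twice continuously differentiable path, parametrized by $[0,1]$, has gap at least $\Delta$ and is traversed in time $\tau$. Then the final state differs from the ground state by
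\[
O\bigl(\tau^{-1}\max\{\|H'\|/\Delta^2,\ \|H''\|/\Delta^2,\ \|H'\|^2/\Delta^3\}\bigr),
\]
where the maximum is also taken over the path. On each leg the derivatives have norm $O(N)$, and the gap is at least $N^{-8q-13}$. On leg III we apply the theorem within the parity sector. A time $N^{24q+42}$ per leg gives total error $O(1/N)$. For odd $p$, the measured products $\sigma^z_{N+1}\sigma_i^z$ give $\xi_i$ with the correct sign. This completes the proof of Theorem~\ref{th:main}.

\section{Energy gap on the line $\lambda=1$}\label{sec:TF}

We now prove Theorem~\ref{th:TF}, by showing that the barrier of the uniform model~\cite{Jorg,BS} survives the disorder. We use only $\|W\|\le C\delta N$, which holds with or without the extra spin. Let $x=|N^{-1}\sum_{i\le N}\sigma_i^z|$ and
\[
e_s(x)=-sx^p-(1-s)\sqrt{1-x^2}.
\]

Apply $2|\psi_\sigma\psi_{\sigma'}|\le r|\psi_\sigma|^2+r^{-1}|\psi_{\sigma'}|^2$ to each spin flip from $d$ to $d+1$ down spins, with $r=\sqrt{(d+1)/(N-d)}$. This gives $\sum_{i\le N}\sigma_i^x\le N\sqrt{1-x^2}+2\sqrt N$. Product states give a matching upper bound on the ground energy $E_0$. Thus
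\begin{equation}\label{eq:mf}
H(s,1,\theta)-E_0\ge N\bigl[e_s(x)-\min e_s-C\delta-o(1)\bigr].
\end{equation}

No minimizer of $e_s$ on $[0,1]$ lies in $I=[1/6,1/3]$. Indeed, for $x\in I$, the inequality $e_s(x)\le e_s(0)$ implies $1-s\le2sx$. Then $e_s(x)\le e_s(1)$ implies $1\le x^3+2x$, which is false. By compactness, $H-E_0\ge cN$ on states supported in $x\in I$, uniformly in $s$.

Let $\psi$ be a real ground state. When parity is conserved we may take $\psi$ nonnegative and even, since the off-diagonal elements of $H$ are nonpositive. For any real function $\chi$ of $x$,
\begin{equation}\label{eq:id}
\langle\chi\psi|(H-E_0)|\chi\psi\rangle=-\frac12\sum_{\sigma,\sigma'}H_{\sigma\sigma'}\psi_\sigma\psi_{\sigma'}(\chi_\sigma-\chi_{\sigma'})^2 .
\end{equation}
Take $\chi=\exp[aN\operatorname{dist}(x,I^{\rm c})]-1$ with a small constant $a$. A spin flip changes $x$ by at most $2/N$, so Eq.~(\ref{eq:id}) gives
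\[
cN\|\chi\psi\|^2\le Ca^2N(\|\chi\psi\|^2+1).
\]
Hence $\|\chi\psi\|\le1$, and the weight of $\psi$ on $|x-1/4|\le2/N$ is at most $e^{-cN}$.

The weight of $\psi$ on $x\le1/4$ exceeds $1/2$ at $s=0$. By Eq.~(\ref{eq:mf}) it is below $1/2$ at $s=1$. Unless the gap vanishes somewhere, this weight is continuous in $s$ and so equals $1/2$ at some point. At that point take $\chi=-1$ for $x\le1/4$ and $\chi=1$ otherwise. The state $\chi\psi$ is normalized and orthogonal to $\psi$, and it has the same parity when parity is conserved. By Eq.~(\ref{eq:id}) its energy exceeds $E_0$ by at most $CNe^{-cN}$. This proves Theorem~\ref{th:TF}.

\section{Conclusion}\label{sec:conclusion}

We have proved that antiferromagnetic fluctuations, assisted by weak local fields, change the minimum gap of QA from exponentially to polynomially small for the planted $p$-spin model. The result holds for every $p\ge3$ and needs no permutation symmetry of the instance. For even $p$ it tolerates as much dilution and noise as the best known polynomial-time algorithms, up to a logarithmic factor in the number of interactions.

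The result has limits. It gives no advantage over classical spectral algorithms. For odd $p$ our condition exceeds the conjectured threshold by a factor $N^{1/2}\log N$. The exponents in Eq.~(\ref{eq:par}) are not optimized, and they require control of the fields with high, though polynomial, precision. Theorem~\ref{th:TF} concerns the gap and does not exclude diabatic protocols.

It remains open whether the weak fields can be dropped, and whether a static path reaches $N^{p/2}$ for odd $p$. Another question is whether slower annealing reproduces the subexponential trade-off between time and density of the Kikuchi hierarchy~\cite{WEM,SH}.

\end{document}
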